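# Plethories over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson proved that every plethory over a field of characteristic zero comes from a bialgebra. Over $\mathbb Z$ this fails, because of Witt vectors and $\lambda$-rings. We classify the flat plethories with integral fibres over $\mathbb Z$, and over the ring of integers of any number field. This includes all plethories whose underlying ring is a polynomial ring. The main step is a classification, in every dimension, of smooth affine ring schemes with connected fibres: each is determined by its ring of integral points and one integer-valued function at each prime. It follows that Frobenius congruences are the only source of non-linearity for such plethories over $\mathbb Z$. We also classify, with no hypothesis on the closed fibres, the flat generically connected $\mathbb Z$-plethories in which every Frobenius map lifts to an additive operation.

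## 1. Introduction

Rings are commutative and unital, and ring schemes are affine. Bialgebras are cocommutative but need not be commutative.

A *plethory* over a ring $O$ is a representable comonad on the category of $O$-algebras [TW, BW]. Its representing ring $P$ is a ring of operations that can act on $O$-algebras. We write $\circ$ for composition of operations and $\iota\in P$ for the identity operation. A bialgebra $A$ gives the *linear* plethory $\operatorname{Sym}(A)$. The basic non-linear examples live over $\mathbb Z$: the plethory $\Lambda$ of $\lambda$-rings, its $p$-typical analogue $\Lambda_p$, and the ring $\operatorname{Int}(\mathbb Z)$ of integer-valued polynomials.

**Previous results.** Carlson [C] showed that every plethory over a field of characteristic zero is linear, answering a question of Bergman–Hausknecht and Borger–Wieland. He also treated plethories with zero Verschiebung over perfect fields, and presented these results as a first step towards a classification over other rings. Greenberg [G] studied ring schemes over algebraically closed fields. Gogolok–Kowalski [GK] classified algebra schemes with additive group $\mathbb G_a^n$ over perfect fields.

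In mixed characteristic, the main classification result is Buium's [Bu]. It treats a single operator with polynomial sum and product rules on a local domain of characteristic zero, which is a two-dimensional ring law. Up to equivalence, the operator is a derivation, a difference operator, a $\pi$-difference operator or a $\pi$-derivation. Deninger–Oh [DO] characterize Witt vectors among ring schemes already equipped with Frobenius and Verschiebung maps. Borger–Wieland [BW] construct non-linear plethories by a blow-up process called amplification. Wilkerson [Wi] and Rezk [R] describe the torsion-free algebras over particular theories by Frobenius congruences. I know of no earlier classification of ring laws over $\mathbb Z$ in dimension greater than two, or of plethories over $\mathbb Z$.

### 1.1. Witt orders

Let $K$ be a number field with ring of integers $O$. A subscript $p$ on a module denotes $\otimes_{\mathbb Z}\mathbb Z_p$. Let $B$ be a finite-dimensional $K$-algebra.

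A *level function at $p$* is any map $\ell_p:\operatorname{Spec}B_p\to\mathbb N$. For $a\in\mathbb Z$, let $e_a\in B_p$ be the idempotent supported where $\ell_p=a$. For a subgroup $M\subset B_p$, put
$$M^b=\{x\in M: e_ax=0\text{ for all }a<b\}.$$
For $x\in B_p^b$ and $t$ in an $O_p$-algebra $X$, put
$$\gamma_b(x;t)=\sum_{i\ge0}e_{b+i}x\otimes t^{p^i}\ \in B_p\otimes_{O_p}X .$$

**Definition.** A *Witt order* over $O$ consists of such an algebra $B$, a subring $L\subset B$ that is a full $\mathbb Z$-lattice, and level functions $\ell_p$ that vanish identically for almost all $p$. For all $p$, all $b\in\mathbb Z$ and all $x\in L_p^b$ we require:

* **(W1)** $p\,e_bx\in L_p$;
* **(W2)** $\gamma_b(x;c)\in L_p$ for all $c\in O_p$.

A *morphism* is a $K$-algebra map $f:B\to B'$ with $f(L)\subset L'$ such that, for all $p$ and all $s\in\mathbb Z$,
$$\eta_s:=\sum_a f(e_a)\,e'_{a+s}\in L'_p. \tag{1}$$
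In other words, $f$ preserves levels up to a shift that is constant on each connected component of $\operatorname{Spec}L'_p$.

For $O=\mathbb Z$ only (W1) is needed. Iterating (W1) gives $x_i:=p^i\sum_{a\ge b+i}e_ax\in L_p$, and
$$\gamma_b(x;c)=cx+\sum_{i\ge1}p^{-i}(c^{p^i}-c^{p^{i-1}})\,x_i$$
has coefficients in $\mathbb Z_p$.

### 1.2. Results

**Theorem A.** *The category of smooth ring schemes over $O$ with connected fibres is equivalent to the category of Witt orders over $O$. The ring scheme $R_L$ attached to $L$ has the following properties.*

1. *$R_L(O)=L$, and $R_L(X)=B\otimes_KX$ for every $K$-algebra $X$.*
2. *For a torsion-free $O_p$-algebra $X$, the ring $R_L(X)\subset B_p\otimes_{O_p}X$ is additively generated by the $\gamma_b(x;t)$ with $b\in\mathbb Z$, $x\in L_p^b$ and $t\in X$.*
3. *As a scheme, $R_L$ is isomorphic to a vector bundle over $O$.*

*In particular, ring laws on $\mathbb A^n$ given by polynomials with coefficients in $\mathbb Z$ are classified by Witt orders of rank $n$ over $\mathbb Z$.*

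For example, the $p$-typical Witt vectors of length $n+1$ correspond to
$$L=\{w\in\mathbb Z^{n+1}:w_i\equiv w_{i-1}\bmod p^i\},$$
with the coordinate $w_i$ at level $i$. For the big Witt vectors, the $m$-th ghost coordinate has level $v_p(m)$ at $p$. A less familiar law comes from $L=\mathbb Z[5\sqrt{-1}]$, with levels $0$ and $1$ at the two places over $5$.

An *$O$-algebra scheme* is a ring scheme $R$ with a ring map $\beta:O\to R(O)$. These are the representable endofunctors of $O$-algebras. Let $\mathcal W$ be the category of Witt orders with a ring map $\beta:O\to L$. For $O=\mathbb Z$ this is no extra datum. Define $L\boxtimes L'$ by
$$B''=B\otimes_{K,\beta'}B',\qquad \ell''_p=\ell_p+\ell'_p,\qquad \beta''=\beta\otimes1,$$
$$(L\boxtimes L')_p=\text{the additive span of }\Big\{\sum_{i\ge0}e_{b+i}x\otimes y^{p^i}: b\in\mathbb Z,\ x\in L_p^b,\ y\in L'_p\Big\}. \tag{2}$$
Here $B''$ is a $K$-algebra through $B'$. When all levels are zero, this is the ordinary tensor product.

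Call an $O$-algebra $P$, or its spectrum, *fibrewise integral* if $P$ is flat and the rings $P\otimes_OK$ and $P/\mathfrak pP$ are domains for all maximal ideals $\mathfrak p$. Every polynomial ring, in any set of variables, is fibrewise integral.

**Theorem B.** *The product $\boxtimes$ is a monoidal structure on $\mathcal W$. The functor $(L_i)\mapsto\varprojlim R_{L_i}$ is a monoidal equivalence from $\operatorname{Pro}(\mathcal W)$ to the category of fibrewise integral $O$-algebra schemes under composition. Hence fibrewise integral plethories over $O$ are anti-equivalent to comonoids in $(\operatorname{Pro}(\mathcal W),\boxtimes)$.*

This has the same form as Carlson's theorem, because a $\mathbb Q$-bialgebra is dual to a comonoid in pro-finite-dimensional $\mathbb Q$-algebras. Passing to $\mathbb Z$ adds exactly the orders and the levels.

For a fibrewise integral $\mathbb Z$-plethory we have $P_{\mathbb Q}=\operatorname{Sym}(H)$ for a bialgebra $H$. Call the group-like elements of $H\otimes\overline{\mathbb Q}_p$ *ring-like operations*. They turn out to lie in $P\otimes\overline{\mathbb Z}_p$.

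**Theorem C.** *For a fibrewise integral plethory $P$ over $\mathbb Z$, the following are equivalent.*

* *(a) $P$ is linear.*
* *(b) For each prime $p$, $P$ acts on some nonzero ring of characteristic $p$.*
* *(c) There is no prime $p$ with ring-like operations $\sigma,\sigma'$ and an integer $s\ge1$ such that $\sigma'=\sigma^{p^s}$ in the ring $P\otimes\overline{\mathbb F}_p$.*

*These conditions hold if $H\otimes\overline{\mathbb Q}$ has finitely many group-like elements, for example if $P$ has finite transcendence degree or $H$ is an enveloping algebra.*

The last theorem allows arbitrary closed fibres. Let $A$ be a torsion-free $\mathbb Z$-bialgebra. For $a\in A/p$, the iterated coproduct of $a$ in $(A/p)^{\otimes p}$ is a symmetric tensor. Its image in $\operatorname{Sym}^p(A/p)$ is therefore $v(a)^p$ for a unique $v(a)\in A/p$. A *Frobenius class at $p$* is a group-like element $F_p\in A/p$ such that
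$$aF_p=F_p\,v(a)\quad\text{for all }a\in A/p. \tag{3}$$

**Theorem D.** *Consider the flat $\mathbb Z$-plethories $P$ such that $P_{\mathbb Q}$ is a domain and, for each $p$, the operation $\iota^p$ is congruent modulo $pP$ to an additive operation. Taking additive operations is an equivalence from these to torsion-free bialgebras $A$ with a Frobenius class at each prime. The torsion-free $P$-rings are exactly the torsion-free rings with an $A$-action for which each $F_p$ induces the Frobenius map modulo $p$.*

*In particular, if $P$ is flat, $P_{\mathbb Q}$ is a domain, and there is a map of plethories $\Lambda\to P$, then $P$ is generated as a $\lambda$-ring by its additive operations.*

Thus, under these hypotheses, any further structure on $\lambda$-rings is linear. The plethory $\Lambda$ corresponds to the bialgebra of Adams operations, and $\operatorname{Int}(\mathbb Z)$ corresponds to $A=\mathbb Z$.

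**Scope.** We do not classify non-flat plethories, or flat ones that satisfy the hypotheses of neither Theorem B nor Theorem D. Some hypothesis on the fibres is necessary in Theorem C, since $\operatorname{Int}(\mathbb Z)$ is non-linear of transcendence degree one.

**Method.** The key observation is that every smooth ring scheme with connected fibres over a $p$-adic ring has a Teichmüller map (§3). The resulting grading reduces the ring scheme to linear algebra (§4). The analysis of the special fibre follows Greenberg [G]. The maps $\gamma_b$ are a graded form of Cartier's $p$-typical curves. The use of Néron blow-ups follows [BLR, WW].

## 2. Preliminaries

If $R$ is an affine scheme and $X\subset Y$, then $R(X)\subset R(Y)$, and $R$ commutes with intersections of subrings. A flat affine scheme is determined by its points in flat algebras. A morphism between the generic fibres of flat affine $O$-schemes extends over $O$ if and only if it extends over every completion $O_{\mathfrak p}$. Identities between such morphisms can be checked on generic fibres.

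Besides standard facts on algebraic groups and Witt vectors, we quote four results.

**(Q1)** [SGA3, XI, 4.2] For a smooth affine group scheme $G$, the functor $\operatorname{Hom}(\mathbb G_m,G)$ is represented by a smooth scheme. So over a complete discrete valuation ring, cocharacters of the special fibre lift.

**(Q2)** [Se, §1.5] A comodule over a flat coalgebra over a noetherian ring is the directed union of its finitely generated subcomodules.

**(Q3)** (Néron; [St, Section 0BJ1], [BLR, §§3.2–3.3]) Let $D\subset D'$ be discrete valuation rings with a common uniformizer $\pi$ and separable residue field extension. Let $Q$ be a flat $D$-algebra of finite type with smooth generic fibre, and let $Q\to D'$ be a $D$-algebra map. Let $\mathfrak q$ be the preimage of $\pi D'$. Replace $Q$ by $Q[\pi^{-1}\mathfrak q]$ and repeat. After finitely many steps, $Q$ is smooth at $\mathfrak q$.

Moreover, suppose $Q$ is smooth over $D$ and $Q/\mathfrak q$ is smooth over $D/\pi$. Then $Q[\pi^{-1}\mathfrak q]$ is smooth, and its special fibre is an affine-space bundle over $\operatorname{Spec}Q/\mathfrak q$.

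**(Q4)** [BCW] A finitely presented algebra whose localization at each maximal ideal of the base is a polynomial algebra is the symmetric algebra of a finitely generated projective module.

The next lemma is contained in [C]. We include a short proof.

**Lemma 2.1.** *Let $R=\operatorname{Spec}P$ be a connected ring scheme over a field $K$ of characteristic zero. Then $P=\operatorname{Sym}(H)$, where $H$ is the space of additive functions. If $R$ is of finite type, then $R(X)=B\otimes_KX$ for the finite-dimensional $K$-algebra $B=H^*$. Morphisms between such ring schemes are $K$-algebra maps.*

*Proof.* Let $\chi$ be a character of $(R,+)$ over $\overline K$. The functions $\chi(nz)=\chi(z)^n$ all lie in the finite-dimensional span of the tensor factors of $\Delta^\times\chi$. Distinct characters are linearly independent, so $\chi$ has finite order. Since $R$ is geometrically connected, $\chi=1$.

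Thus $(R,+)$ is commutative and unipotent, hence a limit of vector groups, and $P=\operatorname{Sym}(H)$. The rest follows because additive polynomial maps are linear in characteristic zero. ∎

## 3. The Teichmüller map

In §§3–4, $O$ denotes a complete discrete valuation ring. Its fraction field $K$ has characteristic zero, and its residue field $k$ is perfect of characteristic $p$.

**Proposition 3.1.** *Let $R$ be a smooth ring scheme over $O$ with connected fibres, and let $B=R(K)$. There is a level function $\ell:\operatorname{Spec}B\to\mathbb N$ such that*
$$\tau(t)=\sum_a t^{p^a}e_a\ \in R(O[t]).$$

*Proof.* **Step 1: units.** For a smooth ring scheme $R$ over any ring, the group $R^\times=\{(x,y):xy=1\}$ is affine. We claim that the monomorphism $R^\times\to R$ is étale, hence an open immersion.

Let $I$ be the ideal of the zero section. Since $0\cdot z=z\cdot0=0$, we have $\Delta^\times I\subset I\otimes I$. So if $\mathfrak a\subset X$ has square zero, then so does the kernel of $R(X)\to R(X/\mathfrak a)$. This map is surjective by smoothness. An element of $R(X)$ that becomes a unit is therefore a unit, which proves the claim. In particular $R^\times$ is smooth.

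**Step 2: the geometric special fibre.** Let $S=R_{\bar k}$. A finitely generated ideal of $S(\bar k)$ is the image of a homomorphism $S^m\to S$, so it is a closed connected subgroup. By dimension, every ideal is of this kind and $S(\bar k)$ is Artinian. We regard ideals as reduced subgroup schemes. Multiplication descends to their quotients, since this can be checked on $\bar k$-points.

Let $\mathfrak m$ be a maximal ideal and $G=S/\mathfrak m$. By Step 1, $G\setminus\{0\}=G^\times$ is affine. The complement of a point in a smooth affine variety of dimension at least two is not affine, so $\dim G=1$. The group $\bar k^\times$ is not the additive group of a field, so $(G,+)\cong\mathbb G_a$.

Choose the coordinate on $G$ in which the unit is $1$. Multiplication by a nonzero element is an automorphism of $\mathbb G_a$, so it is linear. Hence the product is the usual one. Thus $G$ is uniquely isomorphic to the standard ring scheme $\mathbb G_a$.

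Let $N$ be a quotient of consecutive ideals in a composition series of $S(\bar k)$, annihilated by $\mathfrak m$. It is the image of a bijective homomorphism from $G$, so $N\cong\mathbb G_a$. Again $x\in G$ acts by a scalar $\chi(x)$. The polynomial $\chi$ is additive and multiplicative, and $\chi(1)=1$. Therefore
$$\chi(x)=x^{p^a}\quad\text{for some }a\ge0. \tag{4}$$

Let $J$ be the nilradical of $S(\bar k)$. Decomposing $S$ by idempotents gives $S/J=\mathbb G_a^r$, canonically up to the order of the factors. The map $S^\times\to\mathbb G_m^r$ is surjective. Its kernel $1+J$ is smooth, connected and killed by a power of $p$, so it is unipotent. Since $S^\times$ is the product of a torus and a unipotent group, its torus maps isomorphically onto $\mathbb G_m^r$.

The diagonal cocharacter of $\mathbb G_m^r$ therefore lifts uniquely to $\tau_0:\mathbb G_m\to S^\times$. By uniqueness, $\tau_0$ descends to $k$. By (4), its weights on $\operatorname{Lie}(S,+)$ are powers of $p$.

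**Step 3: lifting.** By (Q1), lift $\tau_0$ to $\tau:\mathbb G_m\to R^\times$ over $O$. On the generic fibre, $\tau(t)=\sum_n t^n\epsilon_n$ for orthogonal idempotents $\epsilon_n\in B$ with sum $1$. The integers $n$ with $\epsilon_n\neq0$ are the weights on the free $O$-module $\operatorname{Lie}(R,+)$. They can be read off on the special fibre, so they are powers of $p$. Finally,
$$\tau(t)\in R(O[t^{\pm1}])\cap R(K[t])=R(O[t]).\qquad∎$$

## 4. The local classification

Let $B$ be a finite-dimensional $K$-algebra with a level function $\ell$. Use the notation $e_a$, $M^b$, $\gamma_b$ of §1.1. A *local Witt order* is a subring $L\subset B$ that satisfies (W1), (W2) for all $c\in O$, and

* **(W0)** $e_bL^b$ is a full $O$-lattice in $e_bB$, for every $b$.

An *adapted basis* is a family $x_j\in L^{b_j}$, $1\le j\le n$, such that for each $b$ the elements $e_bx_j$ with $b_j=b$ form a basis of $e_bL^b$. Put
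$$\Gamma(t_1,\dots,t_n)=\sum_j\gamma_{b_j}(x_j;t_j).$$
The level-$b$ component of $\Gamma$ is $\sum_{b_j=b}t_je_bx_j$ plus a polynomial in the $t_j$ with $b_j<b$. So $\Gamma$ is a triangular isomorphism from $\mathbb A^n_K$ to the affine space of $B$.

**Proposition 4.1.** *Let $L$ be a local Witt order and $X$ a flat $O$-algebra. Then $\Gamma(X^n)$ is a subring of $B\otimes_OX$, equal to the additive span of all $\gamma_b(x;t)$ with $x\in L^b$ and $t\in X$. These rings are the points of a ring scheme $R_L$, isomorphic as a scheme to $\mathbb A^n_O$. Moreover $R_L(O)=L$, and $L$ is a $\mathbb Z_p$-subalgebra of $B$.*

*Proof.* Let $W(X)$ be the ring of $p$-typical Witt vectors, with ghost components $w_i$. Make $B^b\otimes X$ a $W(X)$-module by
$$\xi*_by=\sum_{i\ge0}w_i(\xi)\,e_{b+i}\,y.$$
Then $[t]*_bx=\gamma_b(x;t)$. The ghost formulas for $F$ and $V$ give
$$\xi*_by=(F\xi)*_{b+1}y\quad(y\in B^{b+1}\otimes X), \tag{5}$$
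$$(V\xi)*_bx=\xi*_{b+1}\big(p(1-e_b)x\big)\quad(x\in B^b). \tag{6}$$

Let $M_b$ be the additive span of the $\xi*_cx$ with $c\ge b$, $x\in L^c$ and $\xi\in W(X)$. By (5), both $M_b$ and $M_{b+1}$ are submodules for $*_b$.

Given $x\in L^b$, write $e_bx=\sum_{b_j=b}c_je_bx_j$ with $c_j\in O$. By (W2), $x-\sum[c_j]*_bx_j$ lies in $L^{b+1}$. So the $x_j$ with $b_j=b$ generate the $W(X)$-module $M_b/M_{b+1}$. By (6) and (W1), $VW(X)$ annihilates this module. Every Witt vector has the form $[t]+V\eta$, so descending induction on $b$ gives
$$M_b=\Big\{\sum_{b_j\ge b}\gamma_{b_j}(x_j;t_j):t_j\in X\Big\}.$$
In particular $M_b=M_0=\Gamma(X^n)$ for $b\le0$, and this group is the stated span.

For $b\le c$, $x\in L^b$ and $y\in L^c$, we have $xy\in L^c$ and
$$(\xi*_bx)(\eta*_cy)=(F^{c-b}\xi\cdot\eta)*_c(xy).$$
So $M_0$ is a subring. Taking $X$ to be a polynomial ring shows that the ring law transported to $\mathbb A^n_K$ by $\Gamma$ has coefficients in $O$. This defines $R_L$.

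For $X=O$ we have $L\subset M_0=\Gamma(O^n)\subset L$. Hence $L$ is a module over $W(O)$, and so over its subring $\mathbb Z_p$, which acts by scalars. ∎

**Proposition 4.2.** *Let $R=\operatorname{Spec}P$ be a smooth ring scheme over $O$ with generic fibre $X\mapsto B\otimes_KX$. Let $\ell$ be any level function such that $\tau(t)=\sum t^{p^a}e_a$ lies in $R(O[t])$. Then $L=R(O)$ is a local Witt order, and $R=R_L$.*

*Proof.* Multiplication by $\tau(t)$ grades the ring $P\subset\operatorname{Sym}(B^*)$. Linear forms on $e_aB$ have weight $p^a$. The weight-zero part is $P\cap K=O$, and the positive part $I$ is the ideal of the zero section.

By smoothness, $I/I^2$ is free of rank $n=\dim B$. Its dual is a graded lattice $\mathfrak g=\bigoplus\mathfrak g_b$, with $\mathfrak g_b$ a full lattice in $e_bB$. Lift a homogeneous basis of $I/I^2$ to homogeneous elements $z_1,\dots,z_n$. They generate $P$, by induction on the weight. They are algebraically independent, by dimension.

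Let $x\in L^b$ with $b\ge0$. Then $\gamma_b(x;t^{p^b})=\tau(t)x$ lies in $R(O[t])$. A polynomial $g(t)$ has coefficients in $O$ as soon as $g(t^{p^b})$ does. Hence
$$\gamma_b(x;t)\in R(O[t]). \tag{7}$$
For $b<0$, (7) follows from the case $b=0$ by substituting $t^{p^{-b}}$.

Specializing $t$ in (7) gives (W2). For a primitive $p$-th root of unity $\zeta$,
$$\sum_{i=0}^{p-1}\gamma_b(x;\zeta^i)=p(1-e_b)x$$
lies in $R(O[\zeta])\cap R(K)=L$. This gives (W1).

Differentiating (7) at $t=0$ gives $e_bL^b\subset\mathfrak g_b$. Conversely, let $u\in\mathfrak g_b$. Define $c(t)\in R(O[t])$ by $z_j\mapsto\langle dz_j,u\rangle t$. This map $P\to O[t]$ is graded when $t$ has weight $p^b$. It therefore sends a linear form on $e_aB$ to a multiple of $t^{p^{a-b}}$ if $a\ge b$, and to zero otherwise. So $c(t)=\gamma_b(x;t)$ with $x=c(1)\in L^b$, and $e_bx=c'(0)=u$. Thus $e_bL^b=\mathfrak g_b$, which gives (W0).

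Now choose an adapted basis. By (7), $\Gamma$ is a morphism $\mathbb A^n_O\to R$. It is graded, and it is an isomorphism on tangent spaces along the zero section. So $P\to O[t_1,\dots,t_n]$ is surjective, by induction on the weight. It is injective because it is so over $K$. ∎

In particular, every smooth ring scheme with connected fibres over $O$ is an algebra over the Witt ring scheme, through $\xi\mapsto\xi*_01$.

**Proposition 4.3.** *Let $L$ and $L'$ be local Witt orders. A $K$-algebra map $f:B\to B'$ extends to a morphism $R_L\to R_{L'}$ if and only if $f(L)\subset L'$ and all the idempotents $\eta_s$ of (1) lie in $L'$.*

*Proof.* Suppose the conditions hold, and let $x\in L^b$. Then $\eta_sf(x)\in L'^{\,b+s}$, and
$$f(\gamma_b(x;t))=\sum_s\gamma_{b+s}(\eta_sf(x);t).$$
So $f$ extends, by Proposition 4.1.

Conversely, suppose $f$ extends. Clearly $f(L)\subset L'$. Fix $s$. Choose $m\ge2$ larger than $|a+s-c|$ for all levels $a$ of $B$ and $c$ of $B'$. Let $\zeta$ be a primitive root of unity of order $N=p^m-1$. Reading powers of $p$ modulo $N$, put
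$$u=f\big(\tau(\zeta^{p^s})\big)\,\tau'(\zeta^{-1})=\sum_{a,c}\zeta^{p^{a+s}-p^c}f(e_a)e'_c\ \in R_{L'}(O[\zeta]).$$
Since $p$ has order $m$ modulo $N$, the coefficient is $1$ exactly when $c=a+s$. Also $N$ is invertible in $L'$. Hence
$$\eta_s=N^{-1}\sum_{j=0}^{N-1}u^j\in R_{L'}(O[\zeta])\cap B'=L'.\qquad∎$$

## 5. Proof of Theorem A

Again let $O$ be the ring of integers of a number field $K$.

**Construction.** Let $L$ be a Witt order. Taking $b=0$ and $x=1$ in (W2) shows that $L_p$ contains the idempotents of $O_p$. So $L_p=\prod_{\mathfrak p\mid p}L_{\mathfrak p}$. Each $e_bL_{\mathfrak p}^b$ is a full $\mathbb Z_p$-lattice, and it is $O_{\mathfrak p}$-stable by (W2). Thus $L_{\mathfrak p}$ is a local Witt order.

Proposition 4.1 gives coordinate rings $P_{\mathfrak p}\subset\operatorname{Sym}(B^*)\otimes_KK_{\mathfrak p}$. Choose $N\geq1$ with $\ell_p=0$ for all $p\nmid N$. Then $L[1/N]$ is an $O[1/N]$-lattice, and $P_{\mathfrak p}=\operatorname{Sym}(L_{\mathfrak p}^*)$ for $\mathfrak p\nmid N$. Put
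$$P=\{g\in\operatorname{Sym}(B^*):g\in P_{\mathfrak p}\text{ for all }\mathfrak p\}.$$

Apply the local–global principle for lattices to the polynomials of degree at most $d$, for each $d$. It gives $P\otimes O_{\mathfrak p}=P_{\mathfrak p}$ and $P[1/N]=\operatorname{Sym}(L[1/N]^*)$. By descent along the faithfully flat map $O\to O[1/N]\times\prod_{\mathfrak p\mid N}O_{\mathfrak p}$, the algebra $P$ is smooth. Its fibres are affine spaces.

The ring operations extend over every $O_{\mathfrak p}$, so they extend over $O$. This defines $R_L=\operatorname{Spec}P$ with properties 1 and 2. By Proposition 4.3, $L\mapsto R_L$ is a fully faithful functor.

**Essential surjectivity.** Let $R$ be smooth with connected fibres, and let $B=R(K)$. The isomorphism of Lemma 2.1 spreads out over some $O[1/N]$. For $p\nmid N$ take $\ell_p=0$. At the other primes choose levels by Proposition 3.1.

By Propositions 4.1 and 4.2, the rings $R(O_p)$ are full $\mathbb Z_p$-lattices satisfying (W1) and (W2). Almost all of them come from a single global lattice. Hence $L=R(O)=B\cap\bigcap_pR(O_p)$ is a full $\mathbb Z$-lattice with $L_p=R(O_p)$. So $L$ is a Witt order, and $R=R_L$ by Proposition 4.2.

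**Property 3.** Fix $\mathfrak p$. Since $\Gamma$ is triangular, we have $P_{\mathfrak p}=O_{\mathfrak p}[z_1,\dots,z_n]$ with
$$z_j=y_j+g_j(y_1,\dots,y_{j-1}).$$
Here the $y_j$ form a basis of $B^*\otimes K_{\mathfrak p}$, and the $g_j$ are polynomials over $K_{\mathfrak p}$.

Approximate the $y_j$ and the coefficients of the $g_j$ by elements defined over $K$. This gives $z'_j$ with $K[z']=P\otimes K$ and $z'_j\equiv z_j\bmod\mathfrak pP_{\mathfrak p}$. The map $O_{(\mathfrak p)}[z']\to P\otimes O_{(\mathfrak p)}$ is a map of torsion-free modules that is bijective on both fibres. It is therefore bijective. Now apply (Q4). ∎

## 6. Proof of Theorem B

**Proposition 6.1.** *For $L,L'\in\mathcal W$, the composite $X\mapsto R_L(R_{L'}(X))$ is smooth with connected fibres. It corresponds to the object $L\boxtimes L'$ defined in (2).*

*Proof.* Put $R=R_L$ and $R'=R_{L'}$, of relative dimensions $n$ and $n'$. The composite is representable [BW, §1]. It is of finite presentation because it commutes with filtered colimits.

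For a $K$-algebra $X$, the ring $R'(X)=B'\otimes_KX$ is a $K$-algebra through $\beta'$. So $R(R'(X))=B''\otimes_KX$, with $O$-algebra structure $\beta\otimes1$.

For an $O_p$-algebra $X$, the ring $R'(X)$ is an algebra over $L'_p$, hence over $O_p$ through $\beta'$. Since $R$ and $R'$ are affine spaces over $O_p$, there are natural bijections $R(R'(X))\cong R'(X)^n\cong X^{nn'}$. This holds for all $p$, so the composite is smooth with connected fibres.

Its ring of $O_p$-points is $R(L'_p)$. By Theorem A(2), this is the span in (2). Finally,
$$\tau(\tau'(t))=\sum_{a,c}t^{p^{a+c}}\,e_a\otimes e'_c$$
is a point of the composite over $O_p[t]$. So Proposition 4.2 applies with the level function $\ell_p+\ell'_p$. ∎

Thus $\boxtimes$ is a monoidal structure, and $L\mapsto R_L$ is a monoidal functor. The constraints are the usual ones for tensor products of the algebras $B$.

A *biring* is the coordinate ring of an $O$-algebra scheme.

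**Proposition 6.2.** *A fibrewise integral biring $P$ is the directed union of its smooth sub-birings with connected fibres.*

*Proof.* Smooth algebras are finitely generated. So it suffices to place any finite subset of $P$ in such a sub-biring.

**Step 1: a finitely generated sub-biring.** Let $R=\operatorname{Spec}P$. The monoid scheme of maps $z\mapsto az+b$, with $a,b\in R$, is flat and acts on $R$. By (Q2), the given finite set lies in a finitely generated subcomodule $M\subset P$.

Specializing $a$ and $b$ shows that $M$ is stable under the antipode, and that $\Delta M\subset M\otimes P$ for both $\Delta=\Delta^+$ and $\Delta=\Delta^\times$. By cocommutativity, also $\Delta M\subset P\otimes M$. Hence $\Delta M\subset M_K\otimes M_K$.

Choose $N\ge1$ with $N\Delta M\subset M\otimes M$ for both coproducts. Put $D=N^{-1}M$ and $M'=P\cap D$. All these modules are flat, so
$$\Delta M'\subset(P\otimes P)\cap(D\otimes P)\cap(P\otimes D)\cap(D\otimes D)=M'\otimes M'.$$
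Therefore $M'$ generates a sub-biring $Q$ of finite type containing $M$. By Lemma 2.1, $Q_K$ is a polynomial ring. So $Q$ is smooth with connected fibres away from finitely many primes.

**Step 2: smoothing.** Let $\mathfrak p$ be one of these primes, with local uniformizer $\pi$. Put $\mathfrak q=Q\cap\mathfrak pP$. It is the kernel of a map of birings to $P/\mathfrak pP$. So it is stable under the antipode, and
$$\Delta\mathfrak q\subset\mathfrak q\otimes Q+Q\otimes\mathfrak q$$
for both coproducts. Hence $Q[\mathfrak p^{-1}\mathfrak q]$ is again a finitely generated sub-biring of $P$. It agrees with $Q$ away from $\mathfrak p$.

Let $D'$ be the quotient of the local ring $P_{\mathfrak pP}$ by $\bigcap_n\pi^nP_{\mathfrak pP}$. It is a $\pi$-adically separated local ring whose maximal ideal is generated by the non-zero-divisor $\pi$. So it is a discrete valuation ring with uniformizer $\pi$. Its residue field is separable over the finite field $O/\mathfrak p$. The preimage of $\pi D'$ in $Q$ is $\mathfrak q$.

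By (Q3), after replacing $Q$ by $Q[\mathfrak p^{-1}\mathfrak q]$ finitely many times, $Q$ is smooth at $\mathfrak q$. Its fibre over $\mathfrak p$ is then a group scheme with a smooth point, so $Q$ is smooth along that whole fibre.

The scheme $\operatorname{Spec}Q/\mathfrak q$ is an integral group scheme over a perfect field, so it is smooth and connected. By the last part of (Q3), one more replacement makes the fibre over $\mathfrak p$ smooth and connected. Repeat this for each of the finitely many primes. ∎

*Proof of Theorem B.* Smooth birings are finitely presented, so the functor $(L_i)\mapsto\varprojlim R_{L_i}$ is fully faithful. A filtered colimit of fibrewise integral algebras is fibrewise integral. By Proposition 6.2 and Theorem A, every fibrewise integral $O$-algebra scheme arises in this way.

Representable functors preserve limits. So Proposition 6.1 gives
$$\big(\varprojlim R_{L_i}\big)\circ\big(\varprojlim R_{L'_j}\big)=\varprojlim_{i,j}R_{L_i\boxtimes L'_j}.$$
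The equivalence is therefore monoidal, and it identifies comonoids. ∎

## 7. Proof of Theorem C

We begin with a remark that is also used in §8. Let $P$ be a flat $\mathbb Z$-plethory with $P_{\mathbb Q}$ a domain. By Lemma 2.1, its comonad preserves $\mathbb Q$-algebras. So $P_{\mathbb Q}$ is a $\mathbb Q$-plethory, and by [C] it is the linear plethory $\operatorname{Sym}(H)$.

Put $A=P\cap H$, the module of additive operations. Since $P/A$ is torsion-free,
$$A/p\subset P/p,\qquad P^{\otimes d}\cap H^{\otimes d}=A^{\otimes d}. \tag{8}$$
In particular, $A$ is a $\mathbb Z$-bialgebra with $A_{\mathbb Q}=H$.

Now let $P$ be fibrewise integral. Write $P=\bigcup P_i$ as in Proposition 6.2, with Witt orders $L_i$. Each ring-like operation is a ring map $\sigma:L_{i,p}\to\overline{\mathbb Z}_p$ for some $i$, and so has a level $\ell(\sigma)$. For $x\in L_{i,p}^b$,
$$\sigma(\gamma_b(x;t))=\sigma(x)\,t^{p^{\ell(\sigma)-b}}\quad\text{if }b\le\ell(\sigma). \tag{9}$$
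If $b>\ell(\sigma)$, both $\sigma(x)$ and the left side vanish. Hence $\sigma\in P\otimes\overline{\mathbb Z}_p$.

Consider a fourth condition:

* (d) for all $i$ and $p$, every idempotent $e_a$ lies in $L_{i,p}$.

**(d)⇒(a).** Each $L_i$ is isomorphic to the same order with all levels zero. So $P_i=\operatorname{Sym}(L_i^*)$ and $P=\operatorname{Sym}(A)$. The plethory structures agree because they agree over $\mathbb Q$.

**(a)⇒(b) and (c).** A linear plethory acts on every ring through the counit of $A$. The reduction of a ring-like operation is a linear form in $\operatorname{Sym}(A\otimes\overline{\mathbb F}_p)$. It is nonzero, since it takes the value $1$ at $1$. So (c) follows by comparing degrees.

**(b)⇒(d).** An action on $X$ gives ring maps $X\to R_{L_i}(X)$. If $X\ne0$ has characteristic $p$, then $p=0$ in the subring $R_{L_i}(\mathbb F_p)$ of $R_{L_i}(X)$. So in $L=L_{i,p}$ we have
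$$p=\Gamma(pt_1,\dots,pt_n)\quad\text{with }t_j\in\mathbb Z_p.$$

Let $\mathfrak g=\bigoplus e_bL^b$. Iterating (W1) gives $p^me_{b+m}x\in\mathfrak g$ for $x\in L^b$. Since $p^m\ge m+1$, it follows that $\gamma_b(x;pt)\in p\mathfrak g$. Hence $1\in\mathfrak g$.

So for each $b$ there is $y_b\in L^b$ with $e_by_b=e_b$. The identity $e_b=y_b(1-\sum_{a>b}e_a)$ now gives $e_b\in L$, by descending induction on $b$.

**(c)⇒(d).** Suppose (d) fails. Then some local factor of some $L_{i,p}$ has points $\sigma,\sigma'$ with $\ell(\sigma')=\ell(\sigma)+s$ and $s\ge1$. Their reductions are embeddings of the same finite residue field.

Replace $\sigma'$ by a Galois conjugate, which has the same level, so that $\sigma'(x)\equiv\sigma(x)^{p^s}$ for all $x\in L_{i,p}$. Then (9) gives $\sigma'(\Gamma(t))\equiv\sigma(\Gamma(t))^{p^s}$. This says that $\sigma'=\sigma^{p^s}$ in $P_i\otimes\overline{\mathbb F}_p$, so (c) fails.

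**The last assertion.** Suppose $\sigma'=\sigma^q$ in $\bar P=P\otimes\overline{\mathbb F}_p$, with $q=p^s>1$. Let $\Sigma\subset\bar P$ be the set of reductions of ring-like operations. It is finite by hypothesis, and it is stable under the Frobenius automorphism $\phi$ of the coefficients.

The operations $\sigma$ and $\sigma'$ act on $\bar P$ as $\overline{\mathbb F}_p$-algebra endomorphisms that preserve $\Sigma$. They satisfy $\sigma'(g)=\sigma(\phi^{-s}g)^q$ for all $g\in\bar P$. If $u=w^{q^n}$ with $u,w\in\Sigma$, then
$$\sigma'(u)=\sigma(\phi^{-s}w)^{q^{n+1}}.$$
So such a pair $(u,w)$ exists for every $n$.

By finiteness, $w^{q^n}=w^{q^m}$ for some $w\in\Sigma$ and some $n\ne m$. The ring $\bar P$ is a filtered colimit of polynomial rings, so it is a domain, and $w$ must be constant. This contradicts $w(0)=0$ and $w(1)=1$. ∎

## 8. Proof of Theorem D

**Step 1: the Frobenius classes of a plethory.** Let $P$ be as in the theorem, with $A$ and $H$ as in §7. Choose $\psi_p\in A$ with $\psi_p\equiv\iota^p\bmod pP$, and put $\delta_p=(\psi_p-\iota^p)/p\in P$.

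By (8), the class $F_p$ of $\psi_p$ in $A/p$ is well defined. It is group-like because $\iota^p$ is. Let $a\in A$, and let $b\in A$ lift $v(a)$. The operation $a\circ\iota^p$ is the image in $\operatorname{Sym}^pA$ of the iterated coproduct of $a$. Therefore
$$a\circ\psi_p\equiv a\circ\iota^p\equiv b^p\equiv\psi_p\circ b\pmod{pP}.$$
By (8), this is condition (3).

**Step 2: $P$ is generated by $A$ under the ring operations and the $\delta_p$.** Let $P'$ be the subring so generated. Filter $\operatorname{Sym}(H)$ by degree, and let $T$ be the graded ring of leading forms of $P'$.

The ring $T$ contains $A$. The operation $\psi_p$ does not raise degrees, so $T$ is stable under $y\mapsto y^p/p$ on homogeneous elements of positive degree. Using the base-$p$ expansion of $n$, we get $a^n/p^{v_p(n!)}\in T$ for all $a\in A$ and all $p$. Hence $a^n/n!\in T$.

Let $f\in P$ have degree $d\ge1$. The function
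$$\sum_{I\subset\{1,\dots,d\}}(-1)^{d-|I|}f\Big(\sum_{i\in I}z_i\Big)\ \in P^{\otimes d}$$
is the polarization of the leading form of $f$. By (8), it is a symmetric tensor in $A^{\otimes d}$. It lies in $A_0^{\otimes d}$ for some finitely generated subgroup $A_0\subset A$, say with basis $(a_i)$.

The symmetric tensors in $A_0^{\otimes d}$ are spanned by the polarizations of the monomials $\prod a_i^{n_i}/n_i!$. So the leading form of $f$ lies in $T$. Since $P\cap\mathbb Q=\mathbb Z$, induction on the degree gives $P=P'$.

**Step 3: construction.** Conversely, let $A$ be a torsion-free bialgebra with Frobenius classes $F_p$. Choose lifts $\psi_p\in A$, and put $H=A_{\mathbb Q}$. Let $P(A)$ be the smallest subring of $\operatorname{Sym}(H)$ that contains $\iota$ and is stable under $A$ and under the maps
$$\delta_p(f)=(\psi_pf-f^p)/p.$$
It does not depend on the lifts. This is a form of the amplification of [BW].

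Let $\mathcal C$ be the category of torsion-free rings with an $A$-action for which each $F_p$ induces Frobenius modulo $p$. It contains $P(A)$. Since the $F_p$ are group-like, it contains $\mathbb Z$ and is closed under tensor products.

For $X\in\mathcal C$ and $x\in X$, the map $\operatorname{Sym}(H)\to X_{\mathbb Q}$ given by $f\mapsto f\circ x$ commutes with $A$ and with the $\delta_p$. So it sends $P(A)$ into $X$. Apply this to
$$\iota\otimes1+1\otimes\iota,\quad \iota\otimes\iota\ \in P(A)^{\otimes2},\qquad 0,1\in\mathbb Z,$$
and to arbitrary elements of $P(A)$. It follows that both coproducts, both counits, the antipode and composition restrict to $P(A)$. So $P(A)$ is a plethory, and it acts on every object of $\mathcal C$.

Conversely, a torsion-free $P(A)$-ring lies in $\mathcal C$, and its $P(A)$-action is determined by its $A$-action. Thus $\mathcal C$ is the category of torsion-free $P(A)$-rings.

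**Step 4: $P(A)\cap H=A$.** This is where (3) is used. Fix $p$, and write $\psi=\psi_p$ and $\delta=\delta_p$. Define $\mathbb Z_{(p)}$-submodules $U_n\subset\operatorname{Sym}(H)$ as follows:

* $U_0=\mathbb Z_{(p)}$ and $U_1=\mathbb Z_{(p)}+A_{(p)}$;
* for $n\ge2$, $U_n$ is spanned by $U_{n-1}$, the products $U_iU_{n-i}$ with $0<i<n$, and $\delta(U_{n/p})$ if $p\mid n$.

Elements of $U_n$ have degree at most $n$. Also $\delta(U_0)\subset U_0$, since the counit of $\psi$ is $1$ modulo $p$.

We first show by induction that each $U_n$ is $A$-stable. For products, use the coproduct of $A$. For the remaining generators, let $a\in A$ and let $b$ lift $v(a)$. By the definition of $v$ and by (3),
$$a\circ\iota^p=b^p+pg,\qquad a\psi=\psi b+pc,$$
with $g\in\operatorname{Sym}^pA$ and $c\in A$. For $f\in U_m$ with $m\ge1$, this gives
$$a(\delta f)=\delta(bf)+cf-g\circ f\ \in U_{pm},$$
as required.

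So $U=\bigcup U_n$ is a $\mathbb Z_{(p)}$-algebra stable under $A$ and $\delta$. It is also stable under $\delta_{p'}$ for $p'\neq p$, since $p'$ is invertible. Hence $P(A)\subset U$.

Let $E=\bigoplus U_n/U_{n-1}$. Write $\Delta\psi=\psi\otimes\psi+p\sum c'\otimes c''$. We have
$$\delta(f+h)=\delta f+\delta h-\sum_{0<i<p}\tfrac1p\tbinom pi f^ih^{p-i},$$
$$\delta(fh)=f^p\,\delta h+(\psi h)\,\delta f+\sum(c'f)(c''h).$$
It follows that $\delta$ induces maps $\theta:E_n\to E_{pn}$ for $n\ge1$, and that
$$p\,\theta(y)=-y^p,\qquad \theta(xy)=x^p\,\theta(y),$$
$$\theta(y+y')=\theta y+\theta y'-\sum_{0<i<p}\tfrac1p\tbinom pi y^iy'^{\,p-i}.$$
Here $y$ and $y'$ have the same positive degree, and $x$ is any homogeneous element.

The algebra $E$ is generated by $A$ under the ring operations and $\theta$. Let $A_0\subset A$ be finitely generated with basis $(a_i)$. Let $E(A_0)$ be the subalgebra generated by the $\theta^j(a_i)$, $j\ge0$. By the sum and product rules, $E(A_0)$ is stable under $\theta$. So $E$ is the directed union of the $E(A_0)$.

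By the rule $y^p=-p\,\theta(y)$, the algebra $E(A_0)$ is spanned by the monomials
$$\prod_{i,j}\theta^j(a_i)^{n_{ij}},\qquad 0\le n_{ij}<p.$$
Taking the degree-$n$ component on $U_n$ defines a ring map $E\to\operatorname{Sym}(H)$. It sends these monomials to nonzero multiples of distinct monomials in the $a_i$. So it is injective.

Every element of $U_n\setminus U_{n-1}$ therefore has degree exactly $n$. Hence $P(A)\cap H\subset U_1\cap H=A_{(p)}$. This holds for all $p$, so $P(A)\cap H=A$.

**Conclusion.** Steps 2 and 4 show that $P\mapsto(A,(F_p))$ and $(A,(F_p))\mapsto P(A)$ are mutually inverse. A map of plethories is determined by its restriction to $A$, and this restriction preserves the $F_p$. Conversely, a bialgebra map $A\to A'$ that preserves the $F_p$ carries $P(A)$ into $P(A')$. This proves the equivalence, and Step 3 describes the torsion-free $P$-rings.

Finally, given $\Lambda\to P$, take $\psi_p$ to be the image of the $p$-th Adams operation. Then $\delta_p$ comes from $\Lambda$, and the last assertion is Step 2. ∎
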